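\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{facta}{Theorem A}

\newcommand{\B}{{\mathbf B}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{Harmonic maps of prescribed growth in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a radial weight $v$ on the unit ball of $\R^m$, we look for harmonic functions $u_1,\dots,u_J$ such that $|u_1|+\dots+|u_J|$ is comparable to $v$ at every point. Doubtsov described the admissible weights for even $m$. We extend his description to all odd $m\ge5$, and to $m=3$ for weights below a triple exponential. In the latter range six functions suffice in every dimension. We also prove that two functions suffice if and only if $v$ satisfies a doubling condition.
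\end{abstract}

\maketitle

\section{Introduction}
The modulus of a real harmonic function in a ball cannot tend to infinity uniformly at the boundary, but the sum of several such moduli can. We study how precisely the growth of this sum can be prescribed.

A \emph{weight} is a positive, continuous, non-decreasing and unbounded function $v$ on $[0,1)$. It is \emph{log-convex} if $\log v(e^s)$ is convex for $s<0$, and \emph{doubling} if for some $D$
\begin{equation}\label{double}
v(1-\delta/2)\le Dv(1-\delta),\qquad 0<\delta\le1.
\end{equation}
Two functions are called equivalent, $f\asymp g$, if their ratio lies between two positive constants. Let $\B$ be the unit ball of $\R^m$, $m\ge2$. We denote by $J_m(v)$ the least $J$ for which there are real harmonic functions $u_1,\dots,u_J$ in $\B$ with
\begin{equation}\label{main}
|u_1(x)|+\dots+|u_J(x)|\asymp v(|x|),\qquad x\in\B,
\end{equation}
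and put $J_m(v)=\infty$ if there are none. The mean value property gives $J_m(v)\ge2$.

The holomorphic version of this question goes back to W.~Ramey and D.~Ullrich \cite{RU}, who treated $v(r)=1/(1-r)$ in the disk. It was solved for all weights by E.~Abakumov and E.~Doubtsov \cite{AD}. Problem \eqref{main} was posed by Doubtsov \cite{Do}. He proved that $J_m(v)$ is finite for doubling weights, and that for even $m$ it is finite exactly when $v$ is equivalent to a log-convex weight. The description was left open in odd dimensions, where there is no complex structure. Our first result concerns this problem.

\begin{theorem}\label{th:convex}
(a) Let $m\ge4$. Then $J_m(v)<\infty$ if and only if $v$ is equivalent to a log-convex weight, and in this case $J_m(v)\le C(m)$.

\noindent(b) Let $m\ge3$ and let $v$ be a log-convex weight such that
\begin{equation}\label{triple}
v(r)\le\exp\exp\exp\frac1{100(1-r)}
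\end{equation}
for $r$ close to $1$. Then $J_m(v)\le6$.
\end{theorem}

This settles the problem in every dimension except three. For $m=3$ and weights that violate \eqref{triple} we do not know the answer. Our proof of (a) would then require $L^2$-normalized spherical harmonics on $S^2$ that are bounded independently of the degree. To our knowledge their existence is open, see \cite{H,DR}.

The second result gives the optimal number of functions for doubling weights and shows that this number characterizes them.

\begin{theorem}\label{th:two}
(a) Let $m\ge2$. Then $J_m(v)=2$ if and only if $v$ satisfies \eqref{double}.

\noindent(b) If $v$ is log-convex and does not satisfy \eqref{double}, then $J_2(v)=3$.
\end{theorem}

Proper harmonic maps from the disk to the plane were constructed by V.~Bo\v zin \cite{B}. Part (a) gives proper harmonic maps $\B\to\R^2$ that omit the origin and have any prescribed doubling growth.

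Our starting point is a construction of K.~S.~Eikrem and E.~Malinnikova \cite[Sections 3.3, 3.4]{EM}. They replace the monomials of the disk by bounded harmonic functions that oscillate in one angular variable and decay into the ball to any given order. These are summed in a gap series, with a new term each time $v$ has grown by a fixed factor, and the order of decay is taken larger than the growth exponent of $v$. The sum grows like $v$ along a Cantor set of radii. We follow the same plan, but need a lower bound on all radii. For Theorem \ref{th:convex} the blocks must also decay like $|x|^n$, and we make them by superposing powers that oscillate in many different planes. For Theorem \ref{th:two} decay of finite order is enough, but each block is modulated by the sum of its predecessors, in the spirit of the corrugations of Nash and Kuiper \cite{N,K}.

Section 2 contains facts on integral means and gap series. Theorem \ref{th:convex} is proved in Section 3 and Theorem \ref{th:two} in Section 4.

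\section{Preliminaries}
Let $S$ be the unit sphere and $\sigma$ the normalized surface measure on it. We write $x=r\xi$ with $\xi\in S$, and
\[
t=\log(1/r),\qquad \theta=\arccos\xi_1,\qquad \nu=(m-2)/2.
\]

\subsection{Integral means}\label{means}
Let $F=(u_1,\dots,u_J)$ satisfy \eqref{main}. Expansion in spherical harmonics gives
\[
M(r)^2:=\int_S|F(r\xi)|^2d\sigma(\xi)=\sum_{n\ge0}c_nr^{2n},\qquad c_n\ge0,
\]
and $M\asymp v$. Put $\Phi(s)=\log M(e^s)$, and let $X_s$ be a random variable equal to $n$ with probability $c_ne^{2ns}/M(e^s)^2$. Then
\begin{equation}\label{var}
\Phi'(s)=\mathbf EX_s,\qquad\Phi''(s)=2\,{\rm Var}\,X_s .
\end{equation}
In particular $M$ is log-convex. This is the known necessity in Theorem \ref{th:convex}~(a), which holds for all $m$, see \cite{Do}.

\subsection{Gap series}
The following selection of monomials is essentially the one in \cite{AD}. We prove it in the form that we need.

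\begin{lemma}\label{l:gap}
Let $v$ be a log-convex weight and $0<\eta\le1/2$. There are monomials $\psi_j(r)=a_jr^{n_j}$, with $a_j>0$ and $0<n_1<n_2<\dots$, and radii $1/e=r_0<\rho_1<r_1<\rho_2<\dots$ tending to $1$, such that
\begin{enumerate}
\item[(a)] $\psi_j\le v\le C\psi_j$ on $[r_{j-1},r_j]$, where $C=C(\eta)$;
\item[(b)] $\sum_{|i-j|\ge2}\psi_i\le\eta\psi_j$ and $\sum_i\psi_i\le8\psi_j$ on $[r_{j-1},r_j]$;
\item[(c)] $\sum_{i\ne j}\psi_i(\rho_j)\le\eta\psi_j(\rho_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(s)=\log v(e^s)$ and $s_0=-1$. Fix $h\ge2$ with $2e\sum_{l\ge1}e^{-hl}\le\eta$. Given $s_{j-1}$, let $\ell_j$ be the affine function with $\ell_j(s_{j-1})=\varphi(s_{j-1})-h$ that supports $\varphi$ at a point $\tau_j>s_{j-1}$. Define $s_j>\tau_j$ by $\ell_j(s_j)=\varphi(s_j)-h$. Both points exist because $\varphi(s)\to\infty$ as $s\to0$.

By convexity, $\varphi-\ell_j$ is at most $h$ on $[s_{j-1},s_j]$ and at least $h$ elsewhere. Hence the affine function $\ell_{j+1}-\ell_j$, which vanishes at $s_j$, is at most $-h$ for $s\le\tau_j$ and at least $h$ for $s\ge\tau_{j+1}$. So the slopes $p_j>0$ of $\ell_j$ satisfy $p_{j+1}-p_j\ge h$, which forces $\tau_j\to0$. It also follows that for $i\ne j$
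\[
\ell_i\le\ell_j-h(|i-j|-1)\ \text{ on }[s_{j-1},s_j],\qquad \ell_i(\tau_j)\le\ell_j(\tau_j)-h|i-j|.
\]
Take $r_j=e^{s_j}$, $\rho_j=e^{\tau_j}$, $n_j=\lceil p_j\rceil$ and $a_j=e^{\ell_j(0)}$. Then $\ell_j(s)-1\le\log\psi_j(e^s)\le\ell_j(s)$ on $[-1,0)$, and (a)--(c) follow.
\end{proof}

\subsection{The disk}
We use one result from \cite{AD} without proof.

\begin{facta}
For each log-convex weight $v$ there are holomorphic functions $p,q$ in the unit disk with $|p(z)|+|q(z)|\asymp v(|z|)$.
\end{facta}

Define a real-linear map $H:\C^3\to\C\times\R=\R^3$ by $H(X,Y,Z)=(X-\bar Y,2\Re Z)$. The classical identity behind the Hopf map reads
\begin{equation}\label{hopf}
|H(\lambda p^2,\lambda q^2,\lambda pq)|=|\lambda|\,(|p|^2+|q|^2),\qquad\lambda,p,q\in\C.
\end{equation}
Applying Theorem A to $\sqrt v$ and taking $H(p^2,q^2,pq)$, we get
\begin{equation}\label{disk}
J_2(v)\le3\quad\text{for every log-convex weight }v.
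\end{equation}

\section{Log-convex weights}

\subsection{Families of great circles}
Let $k=m-2\ge2$. For a unimodular $\omega\in\C$ we put $L_\omega z=\Re(\bar\omega z)$, and apply this map coordinatewise to vectors $z\in\C^k$. Each $z$ will represent a great circle, whose position at the angle $\omega$ is described by $L_\omega z$.

For odd $k$ no real-linear $k$-parameter family of vectors $z$ makes all the maps $L_\omega$ injective, since the determinant changes sign between $\omega$ and $-\omega$. We avoid this obstruction by giving each of three coordinates two digits and pairing the six digits.

\begin{lemma}\label{l:digits}
Let $B\ge1$ and $A\ge24$ be integers. There are at most $A^{2k}$ sets $\Gamma\subset\Z[i]^k$, consisting of vectors with $|z|_\infty\le6B^2$, such that for every $\omega$
\begin{enumerate}
\item[(a)] $|L_\omega z-L_\omega z'|\ge A/2$ if $z\ne z'$ belong to the same set;
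\item[(b)] if $y\in\R^k$ and $|y|_\infty\le B^2$, then $|L_\omega z-y|_\infty\le1$ for some $z$ in one of the sets.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking Cartesian products we reduce to $k=2$ and $k=3$. Write $L=L_\omega$, and note that $I(a)=(La,L(ia))$ is a real-linear isometry of $\C$ onto $\R^2$. For $k=2$ we take $z=(a,ia)$ with $a\in\Z[i]$, $|a|\le3B^2$, and sort these vectors by the residue of $a$ modulo $A$. Both claims are then clear.

For $k=3$ we take
\[
z=(Ba+c,\ Bb+ic,\ iBa+ib),\qquad a,b,c\in\Z[i],\quad|a|,|b|,|c|\le3B,
\]
and sort them by the residues of $a,b,c$ modulo $A$. Let $\zeta=z-z'$ be the difference of two vectors in one set, and let $\alpha,\beta,\gamma\in A\Z[i]$ be the differences of their parameters. Then $|\beta|,|\gamma|\le6B$. If $\alpha\ne0$, then
\[
|(L\zeta_1,L\zeta_3)|\ge B|\alpha|-12B\ge A/2.
\]
If $\alpha=0$ and $\beta\ne0$, then $|(B^{-1}L\zeta_2,L\zeta_3)|\ge|\beta|-6\ge A/2$. If $\alpha=\beta=0$, then $|L\zeta|=|\gamma|\ge A$. This proves (a).

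For (b), choose Gaussian integers $a,b,c$ successively so that $I(a)$, $I(b)$ and $I(c)$ are within distance one of
\[
(y_1/B,\ y_3/B),\qquad(y_2/B,\ y_3-BL(ia)),\qquad(y_1-BLa,\ y_2-BLb),
\]
respectively. All six entries have modulus at most $B$. Thus $|a|,|b|,|c|\le3B$, and $|Lz-y|_\infty\le1$.
\end{proof}

\subsection{Auxiliary polynomials and proof of Theorem \ref{th:convex} (a)}
The next lemma is a real counterpart of A.~B.~Aleksandrov's refinement \cite{A} of the Ryll--Wojtaszczyk polynomials \cite{RW}. As in \cite{A}, the lower bound comes from splitting a covering into separated families. The idea of adding Gaussian beams with bounded overlap is due to J.~Bourgain and X.~Han, see \cite{H}. For $m\ge4$, bounded spherical harmonics, and even bounded orthonormal bases, were recently constructed by M.~He, P.~Wang, F.~Zhang and Z.~Zhu \cite{HWZZ}, who also use Gaussian beams; see also \cite{DR}. What we need in addition is a lower bound at every point.

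\begin{lemma}\label{l:poly}
Let $m\ge4$. There are $Q,c,C>0$, depending only on $m$, such that for each $n\ge2m$ one can find complex harmonic polynomials $Y_{n,1},\dots,Y_{n,Q}$, homogeneous of degree $n$, with
\[
c|x|^n\le\max_q|Y_{n,q}(x)|\le C|x|^n.
\]
\end{lemma}

\begin{proof}
Identify $\R^m$ with $\C\times\R^k$. We apply Lemma \ref{l:digits} with $B=\lceil n^{1/4}\rceil$ and with $A=A(m)$ to be chosen. For $z$ in one of the sets $\Gamma$, let $e,e'$ be an orthonormal basis of the plane
\[
\Pi_z=\{(w,B^{-2}\Re(\bar wz)):w\in\C\}.
\]
Put $b_z(x)=(x\cdot e+ix\cdot e')^n$ and $Y_\Gamma=\sum_{z\in\Gamma}b_z$. These polynomials are harmonic. For $\xi=(w,y)\in S$ and $\delta=\dist(\xi,\Pi_z)$ we have
\[
|b_z(\xi)|=(1-\delta^2)^{n/2},\qquad \delta\le|y-B^{-2}\Re(\bar wz)|\le(1+6\sqrt k)\delta.
\]

If $|w|<1/(24\sqrt k)$, then $|y-B^{-2}\Re(\bar wz)|\ge1/2$. So all $b_z(\xi)$ are exponentially small in $n$, while their number grows polynomially. Otherwise put $\omega=w/|w|$ and $y^*=B^2y/|w|$. Since $n\le B^4\le16n$, we get
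\begin{equation}\label{beam}
|b_z(\xi)|\le\exp(-c_1|y^*-L_\omega z|^2),\qquad c_1=c_1(m)>0.
\end{equation}
The points $L_\omega z$, $z\in\Gamma$, are $A/2$-separated. Hence $|Y_\Gamma(\xi)|\le C$ in both cases.

Suppose now that $\xi_1$ is a coordinate of $\xi$ of largest modulus. Then $|w|\ge m^{-1/2}$, so \eqref{beam} holds, and $|y^*|_\infty\le B^2$. Lemma \ref{l:digits}~(b) gives $\Gamma$ and $z\in\Gamma$ with $|y^*-L_\omega z|\le\sqrt k$. For this $z$ we have $\delta^2\le k/n$, and so $|b_z(\xi)|\ge e^{-k}$. The other points $L_\omega z'$, $z'\in\Gamma$, are $A/2$-separated and lie at distance at least $A/2-\sqrt k$ from $y^*$. By \eqref{beam} they contribute at most $e^{-k}/2$ when $A$ is large. Thus $|Y_\Gamma(\xi)|\ge e^{-k}/2$.

The required family consists of the $Y_\Gamma$ composed with the $m$ cyclic permutations of the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex} (a)]
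Let $v$ be log-convex. Apply Lemma \ref{l:gap} with $\eta=c/(2C)$, where $c,C$ come from Lemma \ref{l:poly}. For $1\le q\le Q$ put
\[
F_q=\sum_{j\ \rm odd}a_jY_{n_j,q},\qquad G_q=\sum_{j\ \rm even}a_jY_{n_j,q},
\]
omitting the terms with $n_j<2m$. The series converge locally uniformly and their sums are $O(v(|x|))$. If $r_{j-1}\le|x|\le r_j$ and $n_j\ge2m$, then one of the sums has modulus at least $(c-C\eta)\psi_j(|x|)\asymp v(|x|)$ at $x$. So their real and imaginary parts, together with the constant $1$, satisfy \eqref{main}, and $J_m(v)\le4Q+1$.
\end{proof}

\subsection{Auxiliary functions with axial symmetry}
Now let $m\ge3$. A zonal harmonic is much larger at its poles than near the equator. We remove the two peaks by inserting a holomorphic cut-off function into Laplace's integral for it. Put
\[
\epsilon_n=\frac1{20\log\log n},\qquad\delta_n=n^\nu e^{-n\epsilon_n}.
\]

\begin{lemma}\label{l:axial}
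For $n\ge n_0(m)$ there are complex harmonic functions $U_n$ in $\B$ such that
\begin{enumerate}
\item[(a)] $|U_n(x)|\le C(r^n+\delta_n)$;
\item[(b)] $|U_n(x)-\lambda(\xi)r^ne^{in\theta}|\le o(1)r^n+C\delta_n$ when $\xi_1^2\le1/2$.
\end{enumerate}
Here $C=C(m)$, the function $\lambda$ does not depend on $n$, $|\lambda|\ge c(m)>0$, and $o(1)\to0$ uniformly in $x$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon=\epsilon_n$ and $\Lambda=1/(2\epsilon)$. For $z\ne0$ define
\[
E(z)=e^{-g(z)},\qquad g(z)=\exp\Bigl(\Lambda\Bigl(\frac12-\frac{z-1/z}{2i}\Bigr)\Bigr).
\]
If $z=e^{-s+i\alpha}$, then $(z-1/z)/(2i)=\sin\alpha\cosh s+i\cos\alpha\sinh s$. For $|s|\le2\epsilon$ and large $n$ this gives $|\arg g|\le\Lambda\sinh(1/\Lambda)\le\pi/3$. Moreover $|g|\ge e^{\Lambda/5}=\log^2n$ if $\sin\alpha\le1/4$, and $|g|\le1/\log n$ if $\sin\alpha\ge3/5$. Therefore in this annulus $|E|\le1$ and
\begin{equation}\label{cutoff}
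|E|\le e^{-\frac12\log^2n}\ \text{ if }\sin\alpha\le\tfrac14,\qquad|E-1|\le\frac1{\log n}\ \text{ if }\sin\alpha\ge\tfrac35 .
\end{equation}

Let $f$ be the part of the Laurent series of $z^nE(z)$ with non-negative powers. By Cauchy's estimate the coefficient of $z^{-l}$ has modulus at most $e^{-2\epsilon(n+l)}$. Hence
\[
|f(z)-z^nE(z)|\le\epsilon^{-1}e^{-2n\epsilon}\le e^{-n\epsilon},\qquad e^{-\epsilon}\le|z|\le1,
\]
and the maximum principle gives $|f|\le2e^{-n\epsilon}$ for $|z|\le e^{-\epsilon}$. Let $\tilde E(z)=E(z)$ for $|z|\ge e^{-\epsilon}$ and $\tilde E(z)=E(e^{-\epsilon}z/|z|)$ for smaller $z\ne0$. In the whole punctured disk $\tilde E$ is bounded by one and satisfies \eqref{cutoff}, and $|f-z^n\tilde E|\le3e^{-n\epsilon}$.

Write $x=(x_1,x')$ and define the harmonic function
\[
U_n(x)=n^\nu\int_{S^{m-2}}f(x_1+ix'\cdot\omega)\,d\omega.
\]
Then $U_n=r^nI+O(\delta_n)$, where
\[
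I=c_mn^\nu\int_0^\pi\zeta^n\tilde E(r\zeta)\sin^{2\nu-1}\phi\,d\phi,\qquad\zeta=\cos\theta+i\sin\theta\cos\phi .
\]
If $\sin\theta\le1/4$, then $\sin\arg\zeta\le1/4$, and $I$ is bounded by \eqref{cutoff}. Otherwise
\[
|\zeta|^n=(1-\sin^2\theta\sin^2\phi)^{n/2}\le\exp(-n\sin^2\phi/32),
\]
and again $|I|\le C$. This proves (a).

Let $\sin^2\theta\ge1/2$. By the last estimate the range $n^{-2/5}\le\phi\le\pi/2$ contributes $o(1)$ to $I$, and by \eqref{cutoff} so does the range $\phi\ge\pi/2$. Put $\beta=ie^{-i\theta}\sin\theta$, so that $\Re\beta\ge1/2$ and $|\beta|\le1$. For $\phi\le n^{-2/5}$ we have $\tilde E(r\zeta)=1+o(1)$ and
\[
\zeta^n=e^{in\theta}\bigl(1-\beta(1-\cos\phi)\bigr)^n=e^{in\theta}e^{-\beta n\phi^2/2}(1+o(1)).
\]
The substitution $s=\sqrt n\,\phi$ now gives $I=\lambda e^{in\theta}+o(1)$, where
\[
\lambda=c_m\int_0^\infty e^{-\beta s^2/2}s^{2\nu-1}ds=c_m2^{\nu-1}\Gamma(\nu)\beta^{-\nu}.\qedhere
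\]
\end{proof}

\subsection{Proof of Theorem \ref{th:convex} (b)}
For $g(z)=\sum c_nz^n$ put $g^*(r)=\sum|c_n|r^n$, and suppose that $g^*=O(v)$. At $r=e^{-\epsilon_n/2}$, condition \eqref{triple} gives $\log v(r)\le\exp\sqrt{\log n}\le\sqrt n$ for large $n$. Thus $|c_n|\le C\exp(\sqrt n+n\epsilon_n/2)$, and $\sum|c_n|\delta_n<\infty$. By Lemma \ref{l:axial}, the function $Tg=\sum_{n\ge n_0}c_nU_n$ is harmonic in $\B$ and
\begin{gather}
|Tg(x)|\le C(m)g^*(r)+O(1),\label{T1}\\
Tg(x)=\lambda(\xi)g(re^{i\theta})+o(v(r)),\qquad r\to1,\label{T2}
\end{gather}
where \eqref{T2} holds uniformly for $\xi_1^2\le1/2$.

Apply Lemma \ref{l:gap} to $\sqrt v$, with a small $\eta=\eta(m)$ to be chosen, and set
\[
p(z)=\sum_{j\ \rm odd}a_jz^{n_j},\qquad q(z)=\sum_{j\ \rm even}a_jz^{n_j}.
\]
We may take $g=p^2$, $q^2$ or $pq$. Let
\[
(u_1,u_2,u_3)=H\bigl(T(p^2),T(q^2),T(pq)\bigr),
\]
let $u_4,u_5,u_6$ be the same functions with $x_1$ and $x_2$ interchanged, and put $F=(u_1,\dots,u_6)$. Then $|F|=O(v)$ by \eqref{T1}.

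For $r_{j-1}\le|z|\le r_j$ we have $|p(z)|^2+|q(z)|^2\ge\psi_j(|z|)^2/4$. At each point of $S$ either $\xi_1^2\le1/2$ or $\xi_2^2\le1/2$. So \eqref{hopf} and \eqref{T2} imply that for all large $j$
\begin{equation}\label{lower}
|F(x)|\ge c_2\psi_j(r)^2\asymp v(r),\qquad r_{j-1}\le r\le r_j,
\end{equation}
where $c_2>0$ depends only on $m$.

It remains to remove the zeros of $F$. Fix a large $j$ and put $b=c_2\psi_j(\rho_j)^2/256$. By \eqref{lower} and Lemma \ref{l:gap}~(b), $|F|\ge4b$ for $|x|\ge\rho_j$. By Lemma \ref{l:gap}~(c), $(pq)^*(\rho_j)\le2\eta\psi_j(\rho_j)^2$. If $\eta$ is small and $j$ is large, then \eqref{T1} gives $|u_3|\le b$ on $|x|=\rho_j$, and hence for $|x|\le\rho_j$. Replace $u_3$ by $u_3+2b$. The new map has modulus at least $b$ for $|x|\le\rho_j$ and at least $|F|/2$ elsewhere, so it satisfies \eqref{main}. \qed

\section{Doubling weights}
In this section $m\ge2$, and we combine two real functions into one complex harmonic function $F=u_1+iu_2$. Part (b) of Theorem \ref{th:two} follows from part (a) and \eqref{disk}.

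\subsection{Necessity of the doubling condition}
Suppose that $|F|\asymp v$ and that $v$ is not doubling. We use the notation of Section \ref{means}. Since $M$ is not doubling either, there are $s_k\to0$ with $|s_k|\Phi'(s_k)\to\infty$. From
\[
\int_{s_k}^0\frac{\Phi''(s)}{\Phi'(s)^2}\,ds\le\frac1{\Phi'(s_k)}
\]
we obtain points $\tau_k\in(s_k,0)$ with $N_k=\Phi'(\tau_k)\to\infty$ and $\Phi''(\tau_k)=o(N_k^2)$. By \eqref{var}, $X_{\tau_k}/N_k\to1$ in $L^2$. Hence
\[
M(e^{\tau_k+s/N_k})^2/M(e^{\tau_k})^2=\mathbf E\exp(2sX_{\tau_k}/N_k)\to e^{2s}
\]
uniformly on bounded subsets of $\{s\le0\}$. Put $R_k=\exp(\tau_k-T_k/N_k)$, where $T_k\to\infty$ sufficiently slowly. Then $M(R_ke^{s/N_k})/M(R_k)\to e^s$ locally uniformly on the whole real line.

As $F$ has no zeros, it has a continuous argument in $\B$. After a rotation depending on $k$, the maximum of this argument over $|x|=R_k$ is attained at $R_ke_m$, where $e_m=(0,\dots,0,1)$. A subsequence of the functions
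\[
F_k(y)=F\bigl(R_k(e_m+y/N_k)\bigr)/F(R_ke_m)
\]
converges locally uniformly to a harmonic function $G$ on $\R^m$, with $G(0)=1$ and $|G(y)|\asymp e^{y_m}$. Let $\vartheta$ be the continuous argument of $G$ with $\vartheta(0)=0$. The rescaled spheres tend to the hyperplane $y_m=0$, so $\vartheta\le0$ there.

The function $W=e^{-y_m}G$ is bounded and satisfies $\Delta W+2\partial_mW+W=0$. The symbol $1-|\eta|^2+2i\eta_m$ vanishes only if $\eta_m=0$, so $\widehat W$ is supported in that hyperplane. For any Schwartz function $\varphi$ on $\R^{m-1}$, the bounded function $\int W(y',y_m)\varphi(y')dy'$ therefore has spectrum in $\{0\}$ and is constant. Thus $W$ and $\vartheta$ do not depend on $y_m$, and $\vartheta$ has a global maximum at the origin. But
\[
{\rm div}(|G|^2\nabla\vartheta)=\Im(\bar G\Delta G)=0,
\]
so $\vartheta\equiv0$ by the strong maximum principle. Then $G$ is a non-constant positive harmonic function on $\R^m$, which contradicts Liouville's theorem. \qed

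\subsection{Auxiliary functions}
We first need a harmonic polynomial in the plane that has no zeros and grows almost as fast as its degree allows. It comes from the elementary inequality underlying the Hermite--Biehler theorem. For an integer $d\ge2$ let
\[
P(z)=\tfrac12\bigl((1-iz)^d+(1-i\bar z)^d\bigr).
\]
For $\alpha\ge0$ we have
\begin{equation}\label{Pexp}
P(\alpha e^{i\phi})=1+\sum_{l=1}^d\binom dl(-i\alpha)^l\cos l\phi .
\end{equation}

\begin{lemma}\label{l:P}
There is $c=c(d)>0$ such that
\[
c(1+|z|)^{d-1}\le|P(z)|\le(1+|z|)^d,\qquad z\in\C.
\]
Each partial derivative of positive order of $\log P$ is bounded on $\C$.
\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound we may assume that $y=\Im z\ge0$, and then $|1-iz|^2\ge1+|z|^2$. The ratio $\omega=(1-i\bar z)/(1-iz)$ satisfies
\[
|1-\omega|=\frac{2y}{|1-iz|},\qquad1-|\omega|^2=\frac{4y}{|1-iz|^2}=\frac{2|1-\omega|}{|1-iz|}.
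\]
If $|1-\omega|\le1/d$, then $|1+\omega^d|\ge2-d|1-\omega|\ge1$. Otherwise $|1+\omega^d|\ge1-|\omega|^2\ge2/(d|1-iz|)$. In both cases $|P(z)|\ge|1-iz|^{d-1}/d$. It follows that all derivatives of $P$ are $O(|P|)$, which gives the last statement.
\end{proof}

The next lemma is our substitute for \cite[Lemma 3]{EM}. It keeps the decay of arbitrary order and allows a variable amplitude. For a function $b$ on $S$, let $|\nabla^sb|$ denote the largest modulus, at a given point, of its derivatives of order $s$ along the fields $x_i\partial_j-x_j\partial_i$, $i<j$. The spherical Laplacian $\Delta_S$ is the sum of the squares of these fields.

\begin{lemma}\label{l:block}
Let $N\ge1$ and $n\ge6$ be integers and let $1\le\mu\le n$. Suppose that $b\in C^\infty(S)$ vanishes for $\xi_1^2\ge3/4$ and that
\[
|\nabla^sb(\xi)|\le\mu^sw(\xi),\qquad0\le s\le2N^2,
\]
where $0\le w(\xi)\le W$. Put $G=b\cos n\theta$. Then there is a complex harmonic function $U$ in $\B$ such that, for $0<t\le1$ and with $C=C(m,N)$,
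\begin{enumerate}
\item[(a)] $|U(r\xi)-r^nG(\xi)|\le C(\mu/n)(1+nt)^Nr^nw(\xi)+C(\mu/n)^NW$;
\item[(b)] $|U(r\xi)|\le CW(nt)^{-2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=n(n+2\nu)$ and $R=1+\Delta_S/\kappa$. The gradient of $\theta$ has length one, so $R(be^{\pm in\theta})=\tilde be^{\pm in\theta}$, where
\[
\kappa\tilde b=2\nu nb\pm in(2\nabla\theta\cdot\nabla b+b\Delta_S\theta)+\Delta_Sb.
\]
Each application of $R$ thus costs two derivatives and gains a factor $C\mu/n$. Hence
\begin{equation}\label{Rp}
|R^pG|\le C(\mu/n)^pw,\qquad0\le p\le N^2.
\end{equation}

Let $\mathcal P$ denote the Poisson integral and define $U=\mathcal P[(1-R^N)^NG]$. Since $1-R=-\Delta_S/\kappa$ and $\mathcal P$ commutes with rotations,
\[
U=(-\kappa)^{-N}\Delta_S^N\,\mathcal P[(1+R+\dots+R^{N-1})^NG].
\]
The last Poisson integral is bounded by $CW$, so the interior estimates for derivatives of harmonic functions give (b).

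By \eqref{Rp}, $|U-\mathcal P[G]|\le C(\mu/n)^NW$, and it suffices to prove (a) for $\mathcal P[G]$. We have $r^2\Delta=\mathcal L+\Delta_S$ with $\mathcal L=\partial_t^2-2\nu\partial_t$. If $k(\lambda)=\sqrt{\lambda+\nu^2}-\nu$, then $\mathcal Le^{-tk(\lambda)}=\lambda e^{-tk(\lambda)}$ and $k(\kappa)=n$. Put $h_{-1}=0$ and
\[
h_p(t)=\frac{(-\kappa)^p}{p!}\,\partial_\lambda^pe^{-tk(\lambda)}\Big|_{\lambda=\kappa},\qquad V=\sum_{p=0}^{N-1}h_p(t)R^pG(\xi).
\]
Then $h_0=r^n$, $h_p(0)=0$ for $p\ge1$, and $\mathcal Lh_p=\kappa(h_p-h_{p-1})$. Since $|\kappa^sk^{(s)}(\kappa)|\le Cn$, we also have $|h_p|\le C(1+nt)^pr^n$. So $|V-r^nG|$ is bounded by the first term in (a).

The function $V$ is of class $C^2$ in the closed ball and equals $G$ on $S$. As $\Delta_S=\kappa(R-1)$, the sum for $r^2\Delta V$ telescopes to $\kappa h_{N-1}R^NG$. Therefore
\[
|\Delta V|\le C(\mu/n)^NWn^2r^{n/2-2}\le4C(\mu/n)^NW\Delta(r^{n/2}).
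\]
The maximum principle gives $|V-\mathcal P[G]|\le C(\mu/n)^NW$, and (a) follows.
\end{proof}

\subsection{Construction of $F$ with $|F|\asymp v$}
Let $v$ satisfy \eqref{double}. There are $\gamma\ge1$ and $C_0$ such that $v(e^{-t'})\le C_0(t/t')^\gamma v(e^{-t})$ for $0<t'\le t\le1$. Fix an integer $d\ge11\gamma$ and put $N=3d$. Let $A$ be a large number and $K=A^d$. Below, the constants $c,C$ depend neither on $A$ nor on $j$.

Choose $1=t_0>t_1>\dots$ with $v(e^{-t_j})=K^jv(1/e)$, and put $n_j=\lceil A/t_j\rceil$ and $\mu_j=A^4n_j$. Since $t_{j-1}/t_j\ge(K/C_0)^{1/\gamma}$, for large $A$ we have
\begin{equation}\label{gaps}
A\le n_jt_j\le2A,\qquad n_j\ge A^{10}n_{j-1},\qquad\mu_{j-1}\le A^{-6}n_j.
\end{equation}
Fix a smooth function $\chi:S\to[0,1]$ that equals $1$ for $\xi_1^2\le1/2$ and $0$ for $\xi_1^2\ge3/4$. For odd $j$ let $\chi_j=\chi$ and $\theta_j=\theta$. For even $j$ take the same functions with $\xi_1$ and $\xi_2$ interchanged. At each point, one of any two consecutive $\chi_j$ equals $1$.

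\medskip
\noindent(i) \emph{Functions on the sphere.} Define $f_0=1$ and
\[
1+\alpha_j=\bigl(K^j/|f_{j-1}|\bigr)^{\chi_j/d},\qquad f_j=f_{j-1}P(\alpha_je^{in_j\theta_j}).
\]
These functions are smooth, because $\alpha_j=0$ near the singularities of $\theta_j$. We claim that for large $A$
\begin{equation}\label{ind}
K^{j-2}\le|f_j|\le K^j,\qquad|\nabla^s\log f_j|\le\mu_j^s\quad(1\le s\le2N^2).
\end{equation}
This is clear for $j=0$. Assume it for the indices less than $j$. Then $1\le1+\alpha_j\le A^3$, and Lemma \ref{l:P} gives
\begin{equation}\label{size}
c|f_{j-1}|\le|f_j|\le|f_{j-1}|(1+\alpha_j)^d\le\min(K^j,\ CA^3|f_j|).
\end{equation}
Where $\chi_j=1$ we have $|f_{j-1}|(1+\alpha_j)^d=K^j$, and so $|f_j|\ge cA^{-3}K^j$. At any other point either $j=1$ or $\chi_{j-1}=1$, and then $|f_j|\ge c|f_{j-1}|\ge cA^{-3}K^{j-1}$. This proves the first part of \eqref{ind}.

Since $0\le\log(K^j/|f_{j-1}|)\le3d\log A\le C\mu_{j-1}$, the inductive hypothesis gives $|\nabla^s\log(1+\alpha_j)|\le C\mu_{j-1}^s$ for $s\ge1$. Hence
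\begin{equation}\label{der}
|\nabla^s\alpha_j|\le C\mu_{j-1}^s(1+\alpha_j),\qquad|\nabla^sf_{j-1}|\le C\mu_{j-1}^s|f_{j-1}|
\end{equation}
for $0\le s\le2N^2$. In particular $|\nabla^s(\alpha_je^{in_j\theta_j})|\le CA^3n_j^s$. By Lemma \ref{l:P} and the chain rule,
\[
|\nabla^s\log f_j|\le\mu_{j-1}^s+C(A^3n_j)^s\le\mu_j^s,\qquad1\le s\le2N^2.
\]
This completes the induction.

\medskip
\noindent(ii) \emph{The gap series.} By \eqref{Pexp},
\[
f_j-f_{j-1}=\sum_{l=1}^dG_{j,l},\qquad G_{j,l}=\binom dl(-i\alpha_j)^lf_{j-1}\cos(ln_j\theta_j).
\]
In view of \eqref{size} and \eqref{der}, Lemma \ref{l:block} applies to $G_{j,l}$ with
\[
n=ln_j,\qquad\mu=\mu_{j-1},\qquad w=C|f_{j-1}|(1+\alpha_j)^l,\qquad W=CK^j .
\]
Here $\mu/n\le A^{-6}$ and $w\le CA^3|f_j|$. Denote the resulting harmonic function by $U_{j,l}$ and put
\[
F=1+\sum_{j=1}^\infty\sum_{l=1}^dU_{j,l}.
\]

Let $t_{j+1}\le t\le t_j$. For $k>j$ we have $n_kt\ge A^{k-j}$ by \eqref{gaps}. Since $A^{2N}=K^6$, Lemma \ref{l:block}~(b) yields
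\begin{equation}\label{tail}
\sum_{k>j}\sum_l|U_{k,l}|\le C\sum_{k>j}K^kK^{-6(k-j)}\le CK^{j-5}.
\end{equation}
By the maximum principle the series converges locally uniformly, so $F$ is harmonic. The case $j=0$ shows that $|F-1|\le1/2$ for $|x|\le e^{-t_1}$.

\medskip
\noindent(iii) \emph{The estimate in a shell.} Let $j\ge1$ and $t_{j+1}\le t\le t_j$. We apply Lemma \ref{l:block}~(a) to the blocks with $k\le j$. The last term in that estimate is at most $CA^{-6N}K^k\le CK^{k-5}$.

For $k<j$ we have $1-r^{ln_k}\le ln_kt\le CA^{-9}$, and therefore
\[
|U_{k,l}-G_{k,l}|\le CA^{-3}|f_k|+CK^{k-5}.
\]
Moreover $\sum_{k<j}|f_k|\le C|f_{j-1}|$. Indeed, the last three terms are controlled by the first inequality in \eqref{size}, and the others sum to at most $2K^{j-4}\le|f_{j-1}|$.

For $k=j$ put $\rho=r^{n_j}$. Then $(1+ln_jt)^N\le C\rho^{-1/3}$. Using $(1+\alpha_j)\rho\le1+\alpha_j\rho\le A^3$ we get
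\[
\rho^{l-1/3}(1+\alpha_j)^l\le(1+\alpha_j)^{1/3}(1+\alpha_j\rho)^d\le A^4(1+\alpha_j\rho)^{d-1}.
\]
Thus
\[
|U_{j,l}-\rho^lG_{j,l}|\le CA^{-2}|f_{j-1}|(1+\alpha_j\rho)^{d-1}+CK^{j-5}.
\]

By \eqref{Pexp} the main terms add up to
\[
Z:=1+\sum_{k<j}\sum_lG_{k,l}+\sum_l\rho^lG_{j,l}=f_{j-1}P(\alpha_j\rho e^{in_j\theta_j}).
\]
Lemma \ref{l:P}, \eqref{ind} and \eqref{size} give
\[
cK^{j-3}\le c|f_{j-1}|(1+\alpha_j\rho)^{d-1}\le|Z|\le K^j.
\]
Collecting the errors, including \eqref{tail}, we obtain $|F-Z|\le CA^{-2}|Z|$. Now fix $A$ so large that $CA^{-2}\le1/2$. Then $cK^{j-3}\le|F|\le2K^j$ in the shell, while $K^j\le v(r)/v(1/e)\le K^{j+1}$ there. Hence $|F(x)|\asymp v(|x|)$ in $\B$, and Theorem \ref{th:two} is proved. \qed

\end{document}
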